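\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Spin}{\mathcal{S}}
\newcommand{\Hyp}{\mathcal{H}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\pp}{\mathbb{P}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title{Theta characteristics and the bielliptic locus in genus $11$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Canning and Larson proved that every Chow class supported on the bielliptic locus in $\M_{11}$ is tautological, by an excess intersection calculation on a Hurwitz space. We give a short proof with no excess intersection. A non-hyperelliptic curve of genus $11$ is bielliptic exactly when it has a theta characteristic with five sections, and this is a degeneracy condition that occurs in the expected codimension.
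\end{abstract}

\maketitle

\section{Introduction}

Let $f: \C \to \M_g$ be the universal smooth curve of genus $g$. The classes $\kappa_i = f_*(c_1(\omega_f)^{i+1})$ generate the \emph{tautological ring} $R^*(\M_g)$ inside the rational Chow ring $A^*(\M_g)$. The two rings agree for $g \leq 9$, by work of Mumford \cite{Mumford}, Faber \cite{Faber}, Izadi \cite{Izadi}, Penev--Vakil \cite{PV} and Canning--Larson \cite{789}. They differ in genus $12$, and the difference is detected by the locus $\B_g \subset \M_g$ of \emph{bielliptic} curves, the double covers of curves of genus $1$. This locus is closed and irreducible of codimension $g-1$, and van Zelm \cite{VZ} showed that $[\B_{12}]$ is not tautological. On the other hand, Canning and Larson showed that $[\B_{10}]$ is tautological \cite{789}, and then proved the following.

\begin{thm}[Canning--Larson \cite{CL}] \label{main}
The class $[\B_{11}] \in A^{10}(\M_{11})$ is tautological, and so is every class supported on $\B_{11} \subset \M_{11}$.
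\end{thm}

\noindent Since $R^i(\M_g) = 0$ for $i > g-2$ by Looijenga's theorem \cite{Looijenga}, these classes are all zero.

The proof in \cite{CL} takes place on the Hurwitz space of degree $4$ covers of $\pp^1$. There the bielliptic curves form a degeneracy locus of codimension $4$, whereas the expected codimension is $5$. The excess Porteous formula shows that some multiple of $[\B_{11}]$ is tautological, and the main work is to compute that this multiple is $-15$, and in particular not zero. The argument also uses the Casnati--Ekedahl structure theorem, together with earlier results of the same authors on tautological classes on Hurwitz spaces and on the trigonal locus. More recently, Garc\'ia, Greer and Iribar L\'opez \cite{GGI} deduced from a modularity theorem that $[\B_{11}]$ vanishes in cohomology. The Chow version of that modularity statement is left as a conjecture in \cite{GGI}.

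In this note we prove Theorem \ref{main} using a degeneracy locus that has the expected codimension. Its class is represented by a non-zero effective cycle, so there is no multiplicity to compute. Neither Hurwitz spaces nor trigonal curves play any role.

\subsection{Overview of the proof}
A bielliptic curve of genus $11$ has a theta characteristic $\theta$ with $h^0(\theta) = 5$, pulled back from the elliptic curve. By Castelnuovo's bound, no other non-hyperelliptic curve has one. For odd theta characteristics, the expected codimension of the condition $h^0(\theta) \geq 5$ is
\[\binom{5}{2} = 10 = \operatorname{codim} \B_{11}.\]
The orthogonal analogue of the Porteous formula therefore shows that $[\B_{11}]$ is tautological away from the hyperelliptic locus $\Hyp_{11}$. To finish, we check that the Chow groups of $\Hyp_{11}$ and of $\B_{11}$ are spanned by their fundamental classes.

Our contribution is this choice of degeneracy locus; the tools are all known. Mumford \cite{MumfordTheta} described $H^0(\theta)$ as an intersection of isotropic subspaces, and Harris \cite{Harris} found the expected codimension. The dimensions of the resulting loci in $\M_g$, including the case of five sections, were studied by Teixidor i Bigas \cite{Teixidor}, and we claim no novelty for Lemma \ref{five}. The class formula is due to Fulton \cite{Fulton} and Pragacz--Ratajski \cite{PR}, who name Harris's loci as a motivating example. De Concini and Pragacz \cite{DP} combined it with Mumford's construction on Prym varieties, much as we do here. Finally, Carasca and Redigolo \cite[Theorem I.4]{CR} have shown over $\mathbb{C}$ that $A^*(\B_g) = \qq$ for $g \geq 6$, using spaces of divisors on genus $1$ curves. We include a direct proof, of the same kind, for the case we need.

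\subsection{Outline of the paper}
In Section \ref{dl}, we construct the degeneracy locus and show that $[\B_{11}]$ is tautological on $\M_{11} \smallsetminus \Hyp_{11}$. In Section \ref{chow}, we determine the Chow groups of $\Hyp_{11}$ and $\B_{11}$. Theorem \ref{main} follows by excision in Section \ref{fs}.

\subsection*{Conventions}
The ground field is algebraically closed of characteristic different from $2$. Chow groups have rational coefficients. Thus our moduli stacks have the same Chow groups as their coarse spaces \cite{Vistoli}, and push forward along a proper surjection is surjective. A class on an open substack of $\M_{11}$ is called tautological if it is the restriction of a tautological class.

\section{A degeneracy locus on the moduli space of spin curves} \label{dl}

Set $\M^\circ := \M_{11} \smallsetminus \Hyp_{11}$. A curve that is both hyperelliptic and bielliptic has genus at most $3$ by the Castelnuovo--Severi inequality, so $\B_{11} \subset \M^\circ$.

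A \emph{theta characteristic} on a curve $C$ is a line bundle $\theta$ with an isomorphism $\theta^{\otimes 2} \cong \omega_C$. The parity of $h^0(\theta)$ is locally constant in families \cite{MumfordTheta}. Let $\Spin$ be the stack of pairs $(C, \theta)$ with $C \in \M^\circ$ and $h^0(\theta)$ odd. The forgetful map
\[q: \Spin \to \M^\circ\]
is proper, \'etale and surjective.

\subsection{Theta characteristics with five sections}
Let $\varphi: C \to E$ be a double cover, with $C$ of genus $11$ and $E$ of genus $1$. Then $\varphi_*\O_C = \O_E \oplus \delta^{-1}$ for a line bundle $\delta$ of degree $10$. The branch divisor is a reduced member of $|\delta^{\otimes 2}|$, and $\omega_C \cong \varphi^*\delta$. Multiplication by $10$ is surjective on an elliptic curve, so we may choose an origin $o \in E$ such that
\begin{equation} \label{origin}
\delta \cong \O_E(10o).
\end{equation}

\begin{lem} \label{five}
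Let $W \subset \Spin$ be the closed locus where $h^0(\theta) \geq 5$. Then $q(W) = \B_{11}$.
\end{lem}
\begin{proof}
If $C$ is bielliptic, then $\theta = \varphi^*\O_E(5o)$ is a theta characteristic by \eqref{origin}, and
\[h^0(C, \theta) = h^0(E, \O_E(5o)) + h^0(E, \O_E(-5o)) = 5.\]

For the converse, we use Castelnuovo's bound (\cite[Chapter III, \S 2]{ACGH}, or \cite{Rathmann} in positive characteristic). It says that an integral non-degenerate curve in $\pp^4$ of degree $3m + 1 + \epsilon$, with $0 \leq \epsilon \leq 2$, has geometric genus at most $3\binom{m}{2} + m\epsilon$. In particular, the genus is at most $9$ in degree $\leq 10$, and at most $1$ in degree $\leq 5$.

Let $(C, \theta) \in W$. After removing base points, five independent sections of $\theta$ give a map, of some degree $e$, from $C$ onto a non-degenerate curve $Y \subset \pp^4$. We have $\deg Y \geq 4$ and $e \deg Y \leq \deg \theta = 10$, so $e \leq 2$. Since $C$ has genus $11 > 9$, we cannot have $e = 1$. Hence $e = 2$ and $\deg Y \leq 5$, so $C$ is a double cover of a smooth curve of genus at most $1$. As $C$ is not hyperelliptic, it is bielliptic.
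\end{proof}

\subsection{Description as a degeneracy locus} \label{mum}
Mumford's construction \cite{MumfordTheta} requires an auxiliary divisor on each curve, and we use a canonical divisor. Let
\[\rho: X \to \Spin\]
be the complement of the zero section in the Hodge bundle. A point of $X$ is a triple $(C, \theta, \eta)$ with $0 \neq \eta \in H^0(C, \omega_C)$. The zero section has codimension $11$, so by homotopy invariance and excision,
\begin{equation} \label{iso}
\rho^*: A^{10}(\Spin) \to A^{10}(X) \quad \text{is an isomorphism.}
\end{equation}

Now write $f: \C \to X$ for the universal curve over $X$ and $\Theta$ for the universal theta characteristic. The zeros of $\eta$ form a divisor $D \subset \C$, finite and flat of degree $20$ over $X$, with $\O(D) \cong \omega_f \cong \Theta^{\otimes 2}$. Define
\[\V := f_*\big(\Theta(D)/\Theta(-D)\big), \qquad \E := f_*\Theta(D), \qquad \F := f_*\big(\Theta/\Theta(-D)\big).\]
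On each fiber, $H^1(\theta(D)) = H^0(\theta(-D)) = 0$ for degree reasons. It follows that $\V$, $\E$ and $\F$ are vector bundles of ranks $40$, $20$ and $20$ whose formation commutes with base change, and that the natural maps make $\E$ and $\F$ subbundles of $\V$.

Multiplication of sections, followed by the connecting map $f_*(\omega_f(2D)/\omega_f) \to R^1f_*\omega_f = \O_X$, defines a symmetric bilinear form on $\V$. On a fiber it is
\[\langle s, t \rangle = \sum_{p \in D} \Res_p(st).\]
The form is non-degenerate: a point of multiplicity $m$ in $D$ contributes the basis vectors $z^i \sqrt{dz}$ for $-m \leq i < m$, and the vectors with indices $i$ and $j$ pair non-trivially exactly when $i + j = -1$. The subbundle $\E$ is isotropic by the residue theorem, and $\F$ is isotropic because regular differentials have no residues. Finally, a global section of $\theta(D)$ maps into $\F$ exactly when it has no poles. So for $x = (C, \theta, \eta)$, we have
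\begin{equation} \label{cap}
\E_x \cap \F_x = H^0(C, \theta).
\end{equation}

\subsection{The orthogonal Porteous formula}
Let $V$ be a vector bundle of rank $2n$ on a smooth variety $T$, with a non-degenerate symmetric form $V \otimes V \to \O_T$. Let $A$ and $B$ be isotropic subbundles of rank $n$. Fix $1 \leq k \leq n$, and assume that $\dim(A_x \cap B_x) \equiv k \pmod 2$ for all $x \in T$. The locus
\[Z_k := \{x \in T : \dim (A_x \cap B_x) \geq k\}\]
is the preimage of a Schubert variety of codimension $\binom{k}{2}$ under a section of an isotropic Grassmann bundle. This makes $Z_k$ a closed subscheme, all of whose components have codimension at most $\binom{k}{2}$.

\begin{thm}[Fulton \cite{Fulton}, Pragacz--Ratajski {\cite[Theorem 9.6]{PR}}] \label{porteous}
If $Z_k$ has pure codimension $\binom{k}{2}$, then $[Z_k] \in A^*(T)$ is given by a universal polynomial, with rational coefficients, in the Chern classes of $A$ and $B$.
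\end{thm}

We will not need to know the polynomial. Like the usual Porteous and Grothendieck--Riemann--Roch formulas, Theorem \ref{porteous} holds on quotient stacks of smooth varieties by general linear groups, since their Chow groups are by definition computed on smooth approximating varieties \cite{EG}. Our $X$ is such a stack, as one sees by choosing a basis of sections of the very ample line bundle $\theta^{\otimes 3}$.

\subsection{Application to the bielliptic locus}

\begin{lem} \label{chern}
The Chern classes of $\E$ and $\F$ are pulled back from $R^*(\M_{11})$.
\end{lem}
\begin{proof}
Let $K = c_1(\omega_f)$, so that $c_1(\Theta) = K/2$. For any integer $m$, Grothendieck--Riemann--Roch gives
\[\ch(Rf_*\Theta^{\otimes m}) = f_*\left(e^{mK/2} \cdot \frac{K}{e^K - 1}\right),\]
which is a linear combination of pullbacks of $\kappa$ classes. Because $\O(D) \cong \Theta^{\otimes 2}$, we have $\E = Rf_*\Theta^{\otimes 3}$ and $\F = Rf_*\Theta - Rf_*\Theta^{-1}$ in $K$-theory.
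\end{proof}

\begin{cor} \label{open}
The class $[\B_{11}] \in A^{10}(\M^\circ)$ is tautological.
\end{cor}
\begin{proof}
Consider the locus $Z_5 \subset X$ defined by $\E, \F \subset \V$. By \eqref{cap}, the parity hypothesis holds, and the support of $Z_5$ is $\rho^{-1}(W)$. The map $\rho$ is smooth and surjective with irreducible fibers, so the components of $Z_5$ are the preimages of the components $W_1, \ldots, W_r$ of $W$. In particular, each $W_i$ has codimension at most $\binom{5}{2} = 10$. On the other hand, $q$ has finite fibers, and by Lemma \ref{five} it maps $W$ onto $\B_{11}$, which is irreducible of codimension $10$. Hence $r \geq 1$, and each $W_i$ has codimension exactly $10$ and maps onto $\B_{11}$.

Theorem \ref{porteous} and Lemma \ref{chern} now provide a tautological class $\tau \in A^{10}(\M^\circ)$ such that
\[\rho^*q^*\tau = [Z_5] = \sum_i m_i \, \rho^*[W_i],\]
where the $m_i > 0$ are the multiplicities of the components of $Z_5$. By \eqref{iso}, we may cancel $\rho^*$. Pushing forward along $q$ then gives
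\[\deg(q) \cdot \tau = \Big(\sum_i m_i \deg(W_i/\B_{11})\Big) [\B_{11}],\]
and the coefficient on the right is positive.
\end{proof}

\begin{rem}
In any odd genus $g = 2k+1 \geq 3$, a bielliptic curve has a theta characteristic with $k$ sections. The expected codimension $\binom{k}{2}$ equals the codimension $2k$ of $\B_g$ only for $k = 5$. This is why the argument singles out genus $11$.
\end{rem}

\section{The Chow groups of the hyperelliptic and bielliptic loci} \label{chow}

In this section we work with the coarse spaces $H_{11}, B_{11} \subset M_{11}$. We cover each of the two loci by a variety whose Chow groups vanish in positive codimension.

\begin{lem} \label{hyp}
We have $A_i(\Hyp_{11}) = 0$ for $i \neq 21$.
\end{lem}
\begin{proof}
Ordering the branch points gives a finite surjection $M_{0,24} \to H_{11}$, and $M_{0,24}$ is an open subset of $\mathbb{A}^{21}$.
\end{proof}

For the bielliptic locus, we use the Legendre family
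\[E_\lambda: y^2 = x(x-1)(x-\lambda), \qquad \lambda \in \Lambda := \mathbb{A}^1 \smallsetminus \{0, 1\},\]
with origin $o$ at infinity. For every $\lambda$, the functions $1, x, \ldots, x^{10}, y, xy, \ldots, x^8y$ form a basis of $H^0(E_\lambda, \O(20o))$. Thus $\Lambda \times \pp^{19}$ parametrizes pairs $(\lambda, R)$ with $R \in |20o|$. Let $U \subset \Lambda \times \pp^{19}$ be the open set where $R$ is reduced. The double cover of $E_\lambda$ with branch divisor $R$ and $\delta = \O(10o)$ can be formed in families locally on $U$, so it defines a morphism $b: U \to M_{11}$.

\begin{lem} \label{finite}
The morphism $b$ is finite, with image $B_{11}$.
\end{lem}
\begin{proof}
The image is $B_{11}$ by \eqref{origin}, since every elliptic curve has a Legendre form. A point of $b^{-1}([C])$ is determined by an involution of $C$, an origin on the quotient satisfying \eqref{origin}, and an isomorphism of the resulting elliptic curve with a Legendre curve. There are finitely many choices for each, so the fibers are finite.

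It remains to check the valuative criterion for properness. Let $A$ be a discrete valuation ring, and let $(\lambda, R)$ be a point of $U$ over its fraction field whose image extends to an $A$-point of $M_{11}$. After extending $A$, the corresponding double cover extends to a smooth curve over $A$. Its involution also extends, because $\M_{11}$ is separated. As $2$ is invertible, the quotient is a smooth genus $1$ curve $E_A$ over $A$, and the branch divisor $R_A$ is \'etale over $A$.

In particular $E_\lambda$ has good reduction, so its $j$-invariant $2^8(\lambda^2 - \lambda + 1)^3/(\lambda^2(\lambda-1)^2)$ lies in $A$. This forces $\lambda$ and $\lambda - 1$ to be units, that is, $\lambda \in \Lambda(A)$. By uniqueness of smooth proper models, $E_A$ is the corresponding Legendre curve over $A$. The point $R$ extends to an $A$-point of $\pp^{19}$. The resulting divisor is flat over $A$ and agrees with $R_A$ generically, so it equals $R_A$. Its special fiber is therefore reduced, and $(\lambda, R) \in U(A)$.
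\end{proof}

\begin{lem}[cf.\ {\cite[Theorem I.4]{CR}}] \label{biell}
We have $A_*(\B_{11}) = \qq \cdot [\B_{11}]$.
\end{lem}
\begin{proof}
Since $\Lambda$ is open in $\mathbb{A}^1$, the ring $A^*(\Lambda \times \pp^{19})$ is generated by the hyperplane class $h$, and hence so is $A^*(U)$. For each $\lambda$, the non-reduced divisors $2p + R'$, with $p \in E_\lambda$ and $R' \in |20o - 2p| \cong \pp^{17}$, form a hypersurface in $\pp^{19}$. So the complement of $U$ contains a divisor of class $dh$ with $d > 0$. It follows that $h|_U = 0$ and $A^*(U) = \qq$. By Lemma \ref{finite}, the push forward $A_*(U) \to A_*(B_{11})$ is surjective.
\end{proof}

\section{Proof of Theorem \ref{main}} \label{fs}

Since $\dim \M_{11} = 30$, excision gives an exact sequence
\[A_{20}(\Hyp_{11}) \to A^{10}(\M_{11}) \to A^{10}(\M^\circ) \to 0.\]
The first group is zero by Lemma \ref{hyp}. By Corollary \ref{open}, the class $[\B_{11}]$ has the same restriction to $\M^\circ$ as some element of $R^{10}(\M_{11})$, so it equals that element. By Lemma \ref{biell}, every class supported on $\B_{11}$ is a rational multiple of $[\B_{11}]$, and is therefore tautological too. \qed

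\end{document}
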